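\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\title{Axion cosmology with frozen domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the friction that the Standard Model plasma exerts on QCD axion domain walls, and its consequences for models with domain wall number greater than one.
Pions are lighter inside a wall than outside, and the reactions that change their number lag behind the passage of the wall.
We derive the resulting drag from chiral perturbation theory and kinetic equations.
For $F_a\simeq4\times10^8$~GeV, the damping rate is $10^3$--$10^4$ times the Hubble rate at temperatures between 50 and 6~MeV, and it then drops abruptly.
The network therefore leaves the scaling regime, is stretched by the expansion, and releases its energy into axions at about 6~MeV.
Using a one-scale description of the network, we find 1.6 to 4 times the observed dark matter abundance in the window $F_a\simeq(2$--$8)\times10^8$~GeV, which the most recent frictionless estimate leaves open for long-lived walls.
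Tuning the phase of the symmetry breaking term does not change this result.
Symmetry breaking strong enough to destroy the network at formation remains viable.}

\begin{document}
\maketitle

\section{\label{sec1}Introduction}
The Peccei-Quinn (PQ) mechanism solves the strong CP problem by promoting the vacuum angle of QCD to a field, the axion~\cite{PQ}.
If the PQ symmetry breaks after inflation, strings are formed, and near the QCD epoch each of them becomes the edge of $N_{\rm DW}$ domain walls.
For $N_{\rm DW}>1$ this network is stable and would come to dominate the universe.
The usual remedy is a small explicit breaking of the symmetry, called the bias~\cite{Sikivie}.
The bias also shifts the vacuum angle, so it is limited by the neutron electric dipole moment (NEDM).

Hiramatsu, Kawasaki, Saikawa and Sekiguchi~\cite{HKSS} simulated such networks and found that they radiate mildly relativistic axions.
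They concluded that dark matter is overproduced unless the phase of the bias is tuned at the percent level.
The abundance was revisited in Refs.~\cite{KSS,BS,CC}, and the decay time of biased networks is still debated~\cite{Babichev,Barbini}.
Recently Gorghetto, Hardy, Perez and Stelzl~\cite{GHPS} showed that a sufficiently large bias destroys the strings before the QCD walls appear.
For smaller biases a long-lived network does form.
They found that it may be acceptable for a decay constant $F_a$ of a few times $10^8$~GeV, at the edge of the supernova bound, and they left its viability open.

In all of these analyses the walls move freely.
Friction is normally dismissed because a QCD axion wall is much thicker than a thermal wavelength and reflects almost nothing (see e.g.~\cite{ZF}).
Plasma friction has been studied for other axion walls and couplings~\cite{ZF,Blasi,Hassan,TF} and for axion strings~\cite{Hook}.
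It is known that friction, when present, makes a network denser and delays its decay~\cite{ZF,Blasi}.

A thick wall can also lose energy without reflecting anything, if it changes the mass of particles whose number adjusts slowly.
This mechanism is familiar from electroweak bubble walls~\cite{MP} and from bulk viscosity~\cite{LM}.
It has been applied to homogeneous scalar fields, including the QCD axion, in Refs.~\cite{Murai,BNT}.
To our knowledge it has not been applied to QCD axion walls.

In this paper we show that it controls their motion during the epoch in which they have been supposed to decay.
We derive the drag, which turns out to be a non-monotonic function of the velocity, and we compute the abundance of axions that follows from it.
The result closes the window left for long-lived walls.
Our treatment is analytic, and all numbers come from the formulas in the text and the elementary quadratures of Appendix~\ref{secA}.
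The drag is derived from QCD and QED.
The geometry of the network is described by one phenomenological parameter, as it is in the scaling ansatz of earlier work.

The paper is arranged as follows.
Section~\ref{sec2} introduces the model and the frictionless estimate.
We derive the drag in Sec.~\ref{sec3}, follow the network in Sec.~\ref{sec4}, and obtain the constraints in Sec.~\ref{sec5}.
Section~\ref{sec6} is a summary.
The wall profile, the reaction rates and the neglected effects are treated in Appendices~\ref{secA}, \ref{secB} and~\ref{secC}.

We assume radiation domination, with scale factor $R$ and Hubble parameter $H$.
Unless stated otherwise we take $g_*=10.75$.
We write $F_4\equiv F_a/(4\times10^8\,{\rm GeV})$.

\section{\label{sec2}Domain walls in the hot pion gas}
\subsection{Model of biased domain walls}
Let $\theta=a/F_a$, with period $2\pi N_{\rm DW}$. We take the potential
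\begin{equation}
V(\theta)=V_{\rm QCD}(\theta)-V_b\cos\left(\theta/N_{\rm DW}-\delta\right),
\end{equation}
where $V_b=2\Xi(N_{\rm DW}F_a)^4$ in the notation of Ref.~\cite{HKSS}.
The pressure difference across any wall is at most
\begin{equation}
\Delta V\equiv2V_b\sin(\pi/N_{\rm DW}).
\end{equation}
The induced vacuum angle is $\bar\theta=V_b\sin\delta/(N_{\rm DW}\chi)$, with $\chi=(75.5\,{\rm MeV})^4$.
The axion mass is $m_a=14.3\,{\rm meV}/F_4$ and the wall tension is $\sigma=8.97\,m_aF_a^2$~\cite{GdC}, so that
\begin{equation}
\sigma H=9.1\times10^{-6}\,F_4\,(T/{\rm MeV})^2\ {\rm MeV}^4 .
\end{equation}

According to Ref.~\cite{GHPS}, a long-lived network forms only if
\begin{equation}
\frac{V_b}{N_{\rm DW}^2\chi}<1.4\times10^{-10}\,c^2\left(\frac{F_a}{10^{10}\,{\rm GeV}}\right)^{4/3}.
\end{equation}
Their simulations with $N_{\rm DW}=2$ give $c\simeq0.32$, and their most pessimistic extrapolation to the physical string tension gives $c\simeq1.8$.
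They expect $c$ to depend mildly on $N_{\rm DW}$.
We take $c=1.8$, which leaves the most room for long-lived walls:
\begin{equation}
V_b\le V_b^{\rm max}=2.0\times10^{-4}\,N_{\rm DW}^2F_4^{4/3}\ {\rm MeV}^4 . \label{Vmax}
\end{equation}
This condition does not involve $\delta$.

\subsection{Relic abundance without friction}
Suppose that an energy density $\rho$ is converted at temperature $T$ into axions of mean energy $\bar\omega$.
The observed dark matter corresponds to $\rho_{\rm CDM}/s=0.44$~eV, where $s$ is the entropy density.
We adopt $\bar\omega=1.8\,m_a$, the value used for the constraints in Ref.~\cite{HKSS}. Then
\begin{equation}
\frac{\Omega_a}{\Omega_{\rm CDM}}=\frac{m_a}{\bar\omega}\,\frac{\rho/s}{0.44\,{\rm eV}}
=2.46\,F_4\,\frac{\rho}{\sigma H}\,\frac{\rm MeV}{T}. \label{conv}
\end{equation}

A scaling network has $\rho=2{\cal A}\sigma H$.
We take ${\cal A}=0.4N_{\rm DW}$, which is close to the value in Ref.~\cite{HKSS} and inside the range used in Ref.~\cite{GHPS}.
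The frictionless estimate of Ref.~\cite{GHPS} evaluates this energy density at the temperature $T_d$ defined by
\begin{equation}
2{\cal A}\sigma H(T_d)=V_b . \label{Td}
\end{equation}
With $V_b=V_b^{\rm max}$, Eqs.~(\ref{conv}) and (\ref{Td}) allow $F_a\lesssim9\times10^8$~GeV for $N_{\rm DW}=2$ and $F_a\lesssim4\times10^8$~GeV for $N_{\rm DW}=6$.
This is the window that we examine.

\subsection{Pions inside the wall}
At leading order in two-flavor chiral perturbation theory~\cite{GdC},
\begin{equation}
V_{\rm QCD}=f_\pi^2m_\pi^2(1-u),\qquad u=\sqrt{1-(1-u_0^2)\sin^2(\theta/2)},
\end{equation}
where $f_\pi=92.2$~MeV, $m_\pi=135$~MeV and $u_0=(m_d-m_u)/(m_d+m_u)=0.351$.
Expanded about the local minimum, the pion Lagrangian keeps its usual form, with the neutral and charged masses
\begin{equation}
m_0^2=m_\pi^2u,\qquad m_+^2=m_0^2+1260\,{\rm MeV}^2 .
\end{equation}
At the center of a wall, $m_0=80.0$~MeV and $m_+=87.5$~MeV.

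Let $z$ be the distance from the center, and let $\zeta=m_az$.
With Boltzmann statistics, the equilibrium density of each species is
\begin{equation}
\bar n_i=\frac{m_i^2T}{2\pi^2}K_2(m_i/T).
\end{equation}
The mean force on a pion is $-U_i'$, where a prime denotes $d/dz$ and
\begin{equation}
U_i\equiv-T\ln\frac{\bar n_i(z)}{\bar n_i(0)},\qquad U_i'=\frac{K_1(m_i/T)}{K_2(m_i/T)}\,m_i' .
\end{equation}
We write $U\equiv U_+$ and $n_c\equiv\bar n_+(0)$.
At $T=6$~MeV the well has depth $\Delta U\equiv U(\infty)=48$~MeV, and $n_c=4.0\times10^{-4}\,{\rm MeV}^3$.

\section{\label{sec3}Drag force on the wall}
\subsection{Kinetic equations}
We work in the rest frame of the wall, where the plasma flows toward positive $z$ with speed $v\ll1$.
The wall is much thicker than the distance over which a pion scatters or decays, so the pions move with the plasma.
The drag per unit area is the reaction to the force on them,
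\begin{equation}
P(v)=\int dz\,\left(n_0U_0'+2n_+U'\right). \label{Pdef}
\end{equation}
It vanishes if $n_i=\bar n_i$, because the integrand is then a total derivative.

Elastic scattering cannot maintain $n_i=\bar n_i$.
The reactions that do so are $\pi^0\leftrightarrow\gamma\gamma$, the charge exchange $\pi^+\pi^-\leftrightarrow\pi^0\pi^0$, and the annihilation $\pi^+\pi^-\leftrightarrow\gamma\gamma,\ \ell^+\ell^-$.
Their equilibrium rates per unit volume are, respectively,
\begin{equation}
\gamma_d=\Gamma\,\bar n_0\,K_1/K_2,\qquad\gamma_x=\lambda_x\bar n_+^2,\qquad\gamma_e=\lambda_e\bar n_+^2 .
\end{equation}
The width $\Gamma$ and the averaged cross sections $\lambda_{x,e}$ are given in Appendix~\ref{secB}.
With $x_i=n_i/\bar n_i$, the stationary equations are
\begin{align}
vn_0'&=-\gamma_d(x_0-1)+2\gamma_x(x_+^2-x_0^2), \label{kin0}\\
vn_+'&=-\gamma_e(x_+^2-1)-\gamma_x(x_+^2-x_0^2). \label{kin1}
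\end{align}

\subsection{Linear regime}
For small $v$ we put $x_i=1+\phi_i$ and replace $n_i'$ by $\bar n_i'$ on the left-hand sides.
Defining $j_0=v\bar n_0U_0'/T$ and $j_+=2v\bar n_+U'/T$, we obtain
\begin{equation}
j_0=\gamma_d\phi_0-4\gamma_x(\phi_+-\phi_0),\qquad j_+=4\gamma_e\phi_++4\gamma_x(\phi_+-\phi_0).
\end{equation}
These are the conditions for the maximum of a concave quadratic form.
Equation~(\ref{Pdef}) gives $Pv=T\int dz\,(j_0\phi_0+j_+\phi_+)$, which can therefore be written as
\begin{equation}
Pv=T\int dz\,\max_{\phi_0,\phi_+}\left[2j_0\phi_0+2j_+\phi_+-\gamma_d\phi_0^2-4\gamma_e\phi_+^2-4\gamma_x(\phi_+-\phi_0)^2\right].
\end{equation}
Hence $P=\kappa v$, and every restriction on $\phi_i$ yields a lower bound on $\kappa$.

First take $\phi_0=\phi_+$, which isolates the relaxation of the total pion number.
We have $\bar n_0|U_0'|\ge\bar n_+|U'|$, because $m_0m_0'=m_+m_+'$ and $yK_1(y)$ is a decreasing function. Thus
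\begin{equation}
\kappa\ge\frac9T\int dz\,\frac{U'^2}{4\lambda_e+\gamma_d/\bar n_+^2}. \label{kapN}
\end{equation}
Table~\ref{tab1} shows this bound for $12\le T/{\rm MeV}\le50$.
The damping rate $\kappa/\sigma$ is far above $H$ in the whole range.

\begin{table}[h]
\centering
\caption{The right-hand side of Eq.~(\ref{kapN}), rounded down, for $F_4=1$. The second row scales as $F_4^{-1}$ and the third as $F_4^{-2}$. The third row includes the increase of $g_*$ with $T$.}
\label{tab1}
\vspace{2mm}
\begin{tabular}{c c c c c c}
\hline\hline
$T$ [MeV] & 12 & 15 & 20 & 30 & 50\\
\hline
$\kappa$ [MeV$^4$] & 5 & 25 & 65 & 60 & 25\\
$\kappa/\sigma H$ & $4\times10^3$ & $1\times10^4$ & $2\times10^4$ & $7\times10^3$ & $9\times10^2$\\
\hline\hline
\end{tabular}
\end{table}

Next take $\phi_0=0$, which isolates the relaxation of the charged pion number.
With $\lambda\equiv\lambda_x+\lambda_e$, we find
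\begin{equation}
\kappa\ge\frac1T\int dz\,\frac{U'^2}{\lambda}. \label{kapc}
\end{equation}
This expression has no Boltzmann suppression.
Charged pions become rare as the universe cools, but their relaxation slows in the same proportion, since it requires a pair.

From now on we use the constant $\lambda=6\times10^{-6}\,{\rm MeV}^{-2}$ on the flanks of the wall (Appendix~\ref{secB}).
We write the drag due to charged pions as
\begin{equation}
P_c={\cal K}\,\frac{m_av}{\lambda}. \label{Kdef}
\end{equation}
Equation~(\ref{kapc}) then gives ${\cal K}=T^{-1}\int d\zeta\,(dU/d\zeta)^2$.
This equals 240, 350 and 470~MeV at $T=12$, 9 and 7~MeV.

\subsection{Freeze-out of charged pions}
Below about 9~MeV we have $\gamma_x\ll\gamma_d$, so that $x_0\simeq1$ and the two species decouple.
The neutral pions contribute $\kappa_0v$ to the drag, where
\begin{equation}
\kappa_0=\frac1T\int dz\,\frac{\bar n_0^2U_0'^2}{\gamma_d}
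\simeq\frac{8\times10^{-4}\,{\rm MeV}^4}{F_4}\left(\frac{T}{6\,{\rm MeV}}\right)^2e^{80/6-80\,{\rm MeV}/T}. \label{kap0}
\end{equation}
The charged density $n\equiv n_+$ obeys
\begin{equation}
vn'=\lambda(\bar n^2-n^2),\qquad P_c=2\int dz\,(n-\bar n)\,U', \label{ric}
\end{equation}
and it may now depart far from equilibrium.

We begin with an upper bound that holds for every $v$.
Let $n_\infty$ be the density far upstream.
Since $\bar n\ge n_\infty$ everywhere, Eq.~(\ref{ric}) implies $n\ge n_\infty$.
It follows that $vn'\le\lambda(\bar n^2-n_\infty^2)$, and so
\begin{equation}
0\le n-n_\infty\le J/v,\qquad J\equiv\int dz\,\lambda\,(\bar n^2-n_\infty^2).
\end{equation}
We can also write $P_c=2\int dz\,(n-n_\infty)U'$, and $U'$ is negative for $z<0$. Therefore
\begin{equation}
P_cv\le Q\equiv2J\Delta U . \label{Q}
\end{equation}
The meaning is simple: pairs are created in the wall at the rate $J$, and the wall does at most the work $2\Delta U$ in lifting each pair out of the well.
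Near $T=6$~MeV, with $\lambda_c=3\times10^{-6}\,{\rm MeV}^{-2}$ the value of $\lambda$ at the center,
\begin{equation}
J=0.24\,\frac{\lambda_cn_c^2}{m_a},\qquad Q=4.9\times10^3\,F_4\,n_c^2\ {\rm MeV}^{-2}. \label{JQ}
\end{equation}

We also need the drag on slow walls. Writing $n=\bar n+(m_av/\lambda)\,d$, we turn Eq.~(\ref{ric}) into
\begin{equation}
\frac{dd}{d\zeta}=\frac{\lambda\bar n}{m_av}\left(\frac1T\frac{dU}{d\zeta}-2d\right)-d^2,\qquad{\cal K}=2\int d\;dU .
\end{equation}
While $\lambda\bar n/m_av$ is large, $d$ follows $(2T)^{-1}dU/d\zeta$, and we recover Eq.~(\ref{kapc}).
Beyond a freeze-out point $\zeta_f$, only the term $-d^2$ matters.
In the usual sudden approximation,
\begin{equation}
{\cal K}\simeq\frac1T\int_{-\zeta_f}^{\zeta_f}d\zeta\left(\frac{dU}{d\zeta}\right)^2+2\int_{\zeta>\zeta_f}\frac{dU}{\zeta-\zeta_f+2T/(dU/d\zeta)_f},
\end{equation}
where we dropped a positive contribution from $\zeta<-\zeta_f$.
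At $T=7$~MeV this gives 240, 300 and 400~MeV for $\zeta_f=0.27$, 0.36 and 0.61.

When $\zeta_f$ is smaller still, pair creation is confined to the core, whose width is small for $T\ll\Delta U$.
Treating the core as a point source, we solve Eq.~(\ref{ric}) by $n=(v/J+\lambda z/v)^{-1}$ for $z>0$. This gives
\begin{equation}
{\cal K}(\zeta_s)=2\int_{\zeta>0}\frac{dU}{\zeta+\zeta_s},\qquad
P_c=\left(\frac{m_aJ\zeta_s}{\lambda}\right)^{1/2}{\cal K}(\zeta_s),\qquad\zeta_s\equiv\frac{m_av^2}{\lambda J}.
\end{equation}
We find ${\cal K}(0)=280$~MeV and ${\cal K}(0.07)=200$~MeV.
At the latter point $P_c=18\,{\rm MeV}\times n_c$.
At higher speed $P_c$ rises to a maximum of about $23\,{\rm MeV}\times n_c$, and then falls toward $Q/v$.

In all three regimes, ${\cal K}\gtrsim200$~MeV on the rising branch up to $P_c=18\,{\rm MeV}\times n_c$.
For $T<12$~MeV we therefore adopt the following drag law.
A slow wall driven by a pressure $p<P_*$ creeps at a speed $v\lesssim p/\kappa_c$, where
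\begin{equation}
\kappa_c=200\,{\rm MeV}\times\frac{m_a}{\lambda}=\frac{0.475\,{\rm MeV}^4}{F_4},\qquad P_*=18\,{\rm MeV}\times n_c(T). \label{law}
\end{equation}
For larger $p$ the wall can break loose, and the power that it loses to charged pions is limited by Eq.~(\ref{Q}).
The coefficients in Eq.~(\ref{law}) rest on the approximations just described, whereas Eq.~(\ref{Q}) is an exact consequence of Eq.~(\ref{ric}).
The threshold $P_*$ is independent of $F_a$, and it drops by a factor $e$ when $T$ falls by 0.4~MeV.

\section{\label{sec4}Evolution of string-wall networks}
We make the following assumptions about the network.
\begin{enumerate}
\item At $T_i=50$~MeV its area is at least the scaling value, and the vacua are about equally populated. This is the long-lived network of Refs.~\cite{HKSS,GHPS}.
\item It has a single length scale. If $L^{-1}$ is the wall area per unit volume and $\varkappa$ is the sum of the principal curvatures, then $\langle\varkappa^2\rangle^{1/2}=k/L$ with a constant $k$.
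\end{enumerate}
We ignore all friction above $T_i$, which would only make the network denser.

For two vacua and overdamped motion, the theory of Ohta, Jasnow and Kawasaki~\cite{OJK} gives $L^2=(2\pi^2/3)\,\sigma t/\kappa$ in a static background.
By Eq.~(\ref{dL}) below, this corresponds to $k=\pi/\sqrt3=1.81$.
We use this value for all $N_{\rm DW}$.
More vacua should give more area at the same curvature, and hence a smaller $k$ and slower coarsening.

\subsection{Frozen stage}
A slow element of wall obeys
\begin{equation}
\sigma(\dot v+3Hv)=\sigma\varkappa+p_b-P(v),\qquad|p_b|\le\Delta V .
\end{equation}
The relaxation time $\sigma/\kappa$ is much shorter than both $L$ and $H^{-1}$, so the left-hand side is negligible and $|v|\le(\sigma|\varkappa|+\Delta V)/\kappa$.

The comoving area changes at the fractional rate $-\langle\varkappa v\rangle$.
The strings add no boundary term, because their tension is negligible and the wall tensions balance on them.
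Using $\langle|\varkappa|\rangle\le k/L$, we find
\begin{equation}
\frac{d}{dt}\frac LR=\frac LR\langle\varkappa v\rangle\le\frac1{\kappa R}\left(\frac{k^2\sigma}{L}+k\Delta V\right). \label{dL}
\end{equation}
Its solutions are bounded by
\begin{equation}
\frac LR\le\left[\frac{L_i^2}{R_i^2}+2k^2\sigma\int\frac{dt}{\kappa R^2}\right]^{1/2}+k\Delta V\int\frac{dt}{\kappa R},
\end{equation}
as one checks by differentiating the right-hand side.

We evaluate this at the end of the frozen stage, at a temperature $T_r$.
With $L_i^{-1}=2{\cal A}H_i$, $R\propto T^{-1}$ and $H\propto T^2$, we obtain
\begin{equation}
H_rL_r\le\left[\left(\frac{T_r}{2{\cal A}T_i}\right)^2+2k^2\sigma H_rM_0\right]^{1/2}+k\Delta VM_1,\qquad
M_j\equiv\int_{T_r}^{T_i}\frac{dT}{T\kappa}\left(\frac{T_r}{T}\right)^j . \label{Lr}
\end{equation}
Using Eq.~(\ref{law}) below 12~MeV and Table~\ref{tab1} above it,
\begin{align}
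M_0&=F_4\left[2.1\ln(12\,{\rm MeV}/T_r)+0.1\right]{\rm MeV}^{-4},\nonumber\\
M_1&=F_4\left[2.1\,(1-T_r/12\,{\rm MeV})+0.03\right]{\rm MeV}^{-4}. \label{M}
\end{align}

The bias displaces the walls by at most $\Delta VM_1/H_r$.
A constant $k$ is reasonable only while this distance is small compared with $L_r$, since otherwise the false vacua are already disappearing.
In all the cases below it is less than a fifth of $L_r$.

\subsection{Release of the walls}
The frozen stage ends when the threshold falls to the typical driving pressure,
\begin{equation}
P_*(T_r)=\frac{k\sigma}{L_r}+\Delta V . \label{Tr}
\end{equation}
Since $P_*$ depends exponentially on $T$, the solution is close to 6~MeV in every case.
The walls then accelerate, collide and radiate on the time scale $L_r\ll H_r^{-1}$.

Part of their energy still goes into heat.
A wall with Lorentz factor $\gamma$ has energy $\sigma\gamma$ per unit area.
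It loses at most $Q$ per unit time to charged pions, and $\kappa_0\gamma v^2\le\kappa_0\gamma$ to neutral ones.
The radiated axions are not damped, because $U_i'$ is quadratic in their small amplitude.
The fraction of the energy that escapes dissipation is therefore at least $e^{-{\cal D}}$, where
\begin{equation}
{\cal D}=\int_{t_r}^\infty dt\,\frac{Q+\kappa_0}{\sigma}\simeq\frac1{\sigma H_r}\left(\frac{Q}{30}+\frac{\kappa_0}{14}\right)_{T_r}. \label{D}
\end{equation}
The two denominators come from the Boltzmann factors $e^{-2m_+/T}$ in $Q$ and $e^{-m_0/T}$ in $\kappa_0$.

\section{\label{sec5}Observational constraints}
\subsection{Axion cold dark matter abundance}
We insert $\rho=e^{-{\cal D}}\sigma/L_r$ into Eq.~(\ref{conv}) and obtain our main result,
\begin{equation}
\frac{\Omega_a}{\Omega_{\rm CDM}}\gtrsim2.46\,F_4\,\frac{e^{-{\cal D}}}{H_rL_r}\,\frac{\rm MeV}{T_r}. \label{main}
\end{equation}
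Here $L_r$, $T_r$ and ${\cal D}$ follow from Eqs.~(\ref{Lr})--(\ref{D}), with Eq.~(\ref{Lr}) saturated.
We have omitted the false vacuum energy and the axions radiated before $T_r$.
We have also omitted the later growth in the yield of any walls that return to scaling.
All three increase the abundance.

Table~\ref{tab2} gives the result for the largest bias allowed by Eq.~(\ref{Vmax}).
A smaller bias gives more axions.
Each point in the table is allowed by the frictionless estimate, and each is excluded once the drag is included.

\begin{table}[h]
\centering
\caption{Relic abundance for $V_b=V_b^{\rm max}$. The frictionless column uses Eqs.~(\ref{conv}) and (\ref{Td}), and the last column uses Eq.~(\ref{main}). Both use the same ${\cal A}$ and $\bar\omega$.}
\label{tab2}
\vspace{2mm}
\begin{tabular}{c c c c c c c c}
\hline\hline
$N_{\rm DW}$ & $F_a$ & $\Delta V$ & $T_r$ & $H_rL_r$ & ${\cal D}$ & \multicolumn{2}{c}{$\Omega_a/\Omega_{\rm CDM}$}\\
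 & [$10^8$ GeV] & [$10^{-3}$ MeV$^4$] & [MeV] & & & frictionless & with drag\\
\hline
2 & 2 & 0.64 & 5.8 & 0.079 & 0.5 & 0.30 & 1.7\\
2 & 4 & 1.6 & 6.0 & 0.098 & 0.3 & 0.53 & 3.2\\
2 & 8 & 4.1 & 6.2 & 0.156 & 0.3 & 0.94 & 3.8\\
6 & 2 & 2.9 & 6.1 & 0.042 & 1.1 & 0.52 & 1.6\\
6 & 4 & 7.3 & 6.3 & 0.078 & 0.7 & 0.92 & 2.6\\
\hline\hline
\end{tabular}
\end{table}

The weak dependence on $F_a$ has a simple origin.
When the second term under the square root in Eq.~(\ref{Lr}) dominates and the bias is small,
\begin{equation}
\frac{\sigma}{L_r}\simeq\left(\frac{\sigma H_r}{2k^2M_0}\right)^{1/2}\simeq6\times10^{-3}\ {\rm MeV}^4 .
\end{equation}
The decay constant cancels, because $\sigma\propto F_a$ and $\kappa\propto F_a^{-1}$.
In this limit $\Omega_a/\Omega_{\rm CDM}\simeq7e^{-{\cal D}}$, a number set by pion physics and the Planck mass.

\subsection{Implication for models with $N_{\rm DW}>1$}
The supernova bound is $F_a\gtrsim4\times10^8$~GeV~\cite{Raffelt}.
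Table~\ref{tab2} shows overproduction down to half of this value, so the window for long-lived walls is closed.
We do not revisit larger $F_a$, where the frictionless estimate already exceeds the observed abundance.

The NEDM has played no role in this argument.
Making $\delta$ small relaxes the NEDM limit on $V_b$, but it changes neither Eq.~(\ref{Vmax}) nor Eq.~(\ref{main}).
Tuning the phase, which was the escape route in Ref.~\cite{HKSS}, therefore does not save a long-lived network.

The result is also independent of the disputed decay time of a free network.
For example, the later decay time used in Ref.~\cite{HKSS} would raise the frictionless column by a factor of about three.
The last column requires only that the network reach 50~MeV in the scaling regime.

The dependence on our own inputs is mild.
A factor of two in $P_*$ changes $T_r$ by about 4\%.
At $N_{\rm DW}=2$ and $F_4=1$, the abundance would fall to the observed value only if $k$ were about four times larger.
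The abundance is inversely proportional to $\bar\omega$, so a mean energy of about $6m_a$ would have the same effect.
This is about three times the value found in simulations~\cite{HKSS}, which we have assumed to apply to the released network.

\subsection{Scenario with a larger bias}
A network could be present with $V_b>V_b^{\rm max}$ if the bias turns on late.
The same may happen if axions radiated by strings inhibit the early collapse, a possibility raised in Ref.~\cite{GHPS}.
Equation~(\ref{main}) does not rely on Eq.~(\ref{Vmax}).
For $F_4=1$ it still gives about twice the observed abundance at $\Delta V=10^{-2}\,{\rm MeV}^4$, for both $N_{\rm DW}=2$ and 6.

For much larger biases the walls annihilate while they are still overdamped, and much of their energy goes into heat.
We have not determined the axion yield in that regime.
However, the frictionless formulas cannot be used there either.
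The least tuned point of Ref.~\cite{HKSS} has $N_{\rm DW}=6$, $F_4=1$ and $\Xi\simeq2\times10^{-51}$.
This corresponds to $\Delta V\simeq0.13\,{\rm MeV}^4$ and a nominal decay temperature of 17~MeV.
By Table~\ref{tab1}, this pressure moves the walls at $v\lesssim5\times10^{-3}$ between 50 and 17~MeV.
By the time they were supposed to have disappeared, it has displaced them by less than a tenth of $L$.

\section{\label{sec6}Summary and discussions}
We have shown that QCD axion walls are strongly damped by the slow chemical relaxation of pions.
Between 50 and 12~MeV the drag is set by the electromagnetic reactions that change the total pion number.
At lower temperatures it is set by the annihilation of charged pairs, and it has no Boltzmann suppression until the wall breaks loose near 6~MeV.
A long-lived network consequently stores several times the energy of a scaling network, and a large part of it ends up in axions.

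For the window examined here, models with $N_{\rm DW}>1$ stand as follows.
\begin{enumerate}
\item If the bias is small enough for a long-lived network to form, dark matter is overproduced for $F_a\gtrsim2\times10^8$~GeV, whatever the phase $\delta$. The same inputs without friction allow up to $(4$--$9)\times10^8$~GeV.
\item If the network disappears well above 50~MeV, through the early action of the bias~\cite{GHPS} or through unequal populations of the vacua~\cite{Barbini}, our bound does not apply.
\item If a network survives to 50~MeV with $\Delta V\gg10^{-2}\,{\rm MeV}^4$, its abundance has to be recomputed with the drag included.
\end{enumerate}

The first conclusion rests on the one-scale assumption of Sec.~\ref{sec4} and on the simulated value of $\bar\omega$, neither of which we have derived.
In a real network, strongly curved regions will break loose somewhat earlier than flat ones.
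A simulation that includes Eqs.~(\ref{kin0}) and (\ref{kin1}) would test both inputs and would settle the third case.

\appendix
\section{\label{secA}Profile of the wall}
A static wall satisfies $F_a^2\theta'^2/2=V_{\rm QCD}$, with $m_a^2F_a^2=f_\pi^2m_\pi^2(1-u_0^2)/4$.
From the definition of $u$,
\begin{equation}
\left|\frac{du}{d\theta}\right|=\frac{\sqrt{(1-u^2)(u^2-u_0^2)}}{2u}.
\end{equation}
Setting $u=u_0+(1-u_0)w^2$, we obtain
\begin{equation}
\frac{dw}{d\zeta}=\frac{1-w^2}{u}\sqrt{\frac{(1+u)(u+u_0)}{2(1+u_0)}} .
\end{equation}
Every integral in Sec.~\ref{sec3} thus becomes an integral of known functions over $0<w<1$.
Table~\ref{tab3} lists the values needed to evaluate them by the trapezoidal or Simpson rule.

\begin{table}[h]
\centering
\caption{The wall profile. Masses are in MeV, and $m_+=139.6$ at $w=1$.}
\label{tab3}
\vspace{2mm}
\begin{tabular}{c c c c c c c c c c c}
\hline\hline
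$w$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9\\
\hline
$\zeta$ & 0 & 0.060 & 0.122 & 0.190 & 0.266 & 0.356 & 0.466 & 0.608 & 0.81 & 1.16\\
$m_+$ & 87.5 & 88.2 & 90.2 & 93.4 & 97.7 & 103.0 & 109.1 & 116.0 & 123.4 & 131.3\\
$dm_+/d\zeta$ & 0 & 22.2 & 40.7 & 53.2 & 58.9 & 58.3 & 52.7 & 43.2 & 30.8 & 16.2\\
\hline\hline
\end{tabular}
\end{table}

In particular,
\begin{equation}
\int_{-\infty}^\infty d\zeta\left(\frac{dm_+}{d\zeta}\right)^2=4.0\times10^3\,{\rm MeV}^2,\qquad
\int_{\zeta>0}\frac{dm_+}{\zeta}=154\,{\rm MeV}.
\end{equation}
The second integral becomes 107~MeV if $\zeta$ is replaced by $\zeta+0.07$.
To convert $dm_+$ into $dU$, one multiplies by $K_1/K_2$, which is about 0.92 at 6~MeV and 0.85 at 12~MeV.
Near the center $U\simeq b\zeta^2$ with $b\simeq170$~MeV.
Hence $\int d\zeta\,e^{-2U/T}\simeq(\pi T/2b)^{1/2}=0.24$ at 6~MeV, which gives Eq.~(\ref{JQ}).

\section{\label{secB}Reaction rates}
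The anomalous coupling of the neutral pion to photons does not depend on $\theta$, so
\begin{equation}
\Gamma=7.8\,{\rm eV}\times(m_0/m_\pi)^3 .
\end{equation}

For $\pi^+\pi^-\to\gamma\gamma$, scalar QED gives a cross section times relative velocity of $2\pi\alpha^2/m_+^2$ at threshold.
Above threshold it decreases faster than the $p$-wave lepton channels grow.
We therefore use the upper value $\lambda_e=2\pi\alpha^2/m_+^2$ in Eq.~(\ref{kapN}).

The leading amplitude for $\pi^+\pi^-\to\pi^0\pi^0$ is $(\hat s-m_0^2)/f_\pi^2$, where $\hat s$ is the squared center-of-mass energy.
The cross section times relative velocity in that frame is
\begin{equation}
\frac{(\hat s-m_0^2)^2}{16\pi f_\pi^4\,\hat s}\sqrt{1-\frac{4m_0^2}{\hat s}} .
\end{equation}
At threshold, in units of $10^{-6}\,{\rm MeV}^{-2}$, this is 2.1 at the center of the wall and 3.2 outside.
At the thermal mean $\hat s\simeq4m_+^2+6m_+T$, for $T=6$--12~MeV, it gives $\lambda_x\simeq3$ at the center and $\lambda_x\simeq4$ at $w=0.7$.

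Higher chiral orders raise the difference of the scattering lengths in vacuum from 0.20 to 0.265~\cite{CGL}.
The correction is smaller for the lighter pions in the wall.
We allow for it by taking $\lambda=6\times10^{-6}\,{\rm MeV}^{-2}$ on the flanks, which lowers the drag.
The central value $\lambda_c$ enters $P_*$ and $Q$ only through $\lambda_cn_c^2$, so an error in it shifts $T_r$ logarithmically.

Strong interactions change the total pion number through $2\pi\leftrightarrow4\pi$.
The bulk viscosity tabulated in Ref.~\cite{LM} corresponds to a relaxation rate of about 1~keV at $T=80$~MeV for the physical pion mass.
At fixed $T/m$ this rate scales as $m^9/f_\pi^8$.
It is thus of order 10~eV at the center of the wall at 50~MeV, compared with about 400~eV for the electromagnetic rate used above.
It falls much faster than the electromagnetic rate at lower temperatures.

\section{\label{secC}Neglected effects}
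\emph{Diffusion.}
Coulomb scattering gives charged pions a diffusion constant $D\sim0.3/(\alpha^2T)$.
Their drift velocity in the well is $DU'/T\sim10^{-4}/F_4$ at 6~MeV.
This is well below the creep velocity, which is of order $10^{-2}$.
Walls slower than the drift are frozen for our purposes in any case.

\emph{Other sinks of charged pions.}
Weak decay has the rate $2.5\times10^{-8}$~eV, and charge exchange on nucleons has a rate below $10^{-6}$~eV.
Both are small compared with the crossing rate $vm_a\sim10^{-4}$~eV.
They do restore equilibrium behind a wall long before the next wall arrives.

\emph{Response of the plasma.}
Near $T_r$ the plasma carries about $10^6$ times the energy of the walls, so they do not set it in motion.
Its pressure, and hence its temperature, is uniform across a slow wall.
Its slight expansion inside the wall, together with Bose statistics, changes $\kappa$ by tens of percent near 50~MeV.
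That range contributes about 1\% of $M_0$.

\emph{Shocks.}
A released wall moving close to the speed of sound may carry a weak shock.
The associated drag is of order $Ts(\delta s/s)^{3/2}$, where $\delta s$ is the entropy density of the pions in the wall.
At 6~MeV this is below $10^{-3}\,{\rm MeV}^4$, and it falls as $e^{-3m_0/2T}$.
We estimate that it adds at most about 0.1 to ${\cal D}$.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. \textbf{38}, 1440 (1977); S.~Weinberg, Phys. Rev. Lett. \textbf{40}, 223 (1978); F.~Wilczek, Phys. Rev. Lett. \textbf{40}, 279 (1978).
\bibitem{Sikivie} P.~Sikivie, Phys. Rev. Lett. \textbf{48}, 1156 (1982).
\bibitem{HKSS} T.~Hiramatsu, M.~Kawasaki, K.~Saikawa and T.~Sekiguchi, JCAP \textbf{01}, 001 (2013), arXiv:1207.3166.
\bibitem{KSS} M.~Kawasaki, K.~Saikawa and T.~Sekiguchi, Phys. Rev. D \textbf{91}, 065014 (2015), arXiv:1412.0789.
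\bibitem{BS} K.~A.~Beyer and S.~Sarkar, arXiv:2211.14635.
\bibitem{CC} C.-F.~Chang and Y.~Cui, arXiv:2309.15920.
\bibitem{Babichev} E.~Babichev, I.~Dankovsky, D.~Gorbunov, S.~Ramazanov and A.~Vikman, arXiv:2504.07902.
\bibitem{Barbini} D.~Barbini, A.~Notari, O.~Pujol\`as, F.~Rompineve and F.~Torrent\'i, arXiv:2607.18107.
\bibitem{GHPS} M.~Gorghetto, E.~Hardy, G.~Perez and S.~Stelzl, \emph{Imperfect axions with no domain wall problem}, arXiv:2608.27553.
\bibitem{ZF} R.~Zambujal Ferreira, A.~Notari, O.~Pujol\`as and F.~Rompineve, arXiv:2107.07542.
\bibitem{Blasi} S.~Blasi, A.~Mariotti, A.~Rase and A.~Sevrin, arXiv:2306.17830.
\bibitem{Hassan} S.~Hassan, G.~R.~Kane, J.~March-Russell and G.~Obied, arXiv:2410.19906.
\bibitem{TF} \emph{Axion domain walls and thermal friction}, arXiv:2512.23775.
\bibitem{Hook} A.~Hook, R.~Mondal and S.~Mukherjee, arXiv:2603.00237.
\bibitem{MP} G.~D.~Moore and T.~Prokopec, Phys. Rev. D \textbf{52}, 7182 (1995), hep-ph/9506475.
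\bibitem{LM} E.~Lu and G.~D.~Moore, \emph{The bulk viscosity of a pion gas}, arXiv:1102.0017.
\bibitem{Murai} K.~Murai, Y.~Narita, F.~Takahashi and W.~Yin, arXiv:2412.10232.
\bibitem{BNT} A.~Banerjee, N.~H.~Nguyen and E.~H.~Tanin, arXiv:2512.05188.
\bibitem{GdC} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, JHEP \textbf{01}, 034 (2016), arXiv:1511.02867.
\bibitem{OJK} T.~Ohta, D.~Jasnow and K.~Kawasaki, Phys. Rev. Lett. \textbf{49}, 1223 (1982).
\bibitem{Raffelt} G.~G.~Raffelt, Lect. Notes Phys. \textbf{741}, 51 (2008), hep-ph/0611350.
\bibitem{CGL} G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl. Phys. B \textbf{603}, 125 (2001), hep-ph/0103088.
\end{thebibliography}
\end{document}
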